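# Necessary and sufficient conditions in the asymptotic shape theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a stationary random semimetric on $\mathbb Z^d$ has an asymptotic shape if and only if its maximal function is almost surely finite. On every group of polynomial growth, we characterize the random semimetrics that converge to a Carnot–Carathéodory metric, again without assuming integrability. We then determine exactly which Lorentz conditions on the generators control the maximal function. On $\mathbb Z^d$, the conditions $\rho(0,e_i)\in L^{p_i,1}$ suffice precisely when $\sum 1/p_i\le1$. In growth degree $Q$, the space $L^{Q,1}$ suffices and is optimal. We also extend the Cox–Durrett–Kesten criterion to all vertex-transitive graphs of polynomial growth of degree at least two.

## 1. Introduction

A shape theorem says that a stationary random metric looks deterministic from far away. For independent edge weights on $\mathbb Z^d$, the exact hypotheses were found by Cox and Durrett [11] and Kesten [13]. Boivin [6] treated stationary weights in the Lorentz space $L^{d,1}$, and Björklund [5] proved the theorem for every symmetric random semimetric on $\mathbb Z^d$ in $L^{d,1}$. This paper gives exact hypotheses for general random semimetrics, on all groups of polynomial growth.

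Let $\Gamma$ be an infinite group with a finite symmetric generating set $S\not\ni e$, word length $|\cdot|$ and balls $B_r$. We assume polynomial growth, so that $\#B_r\asymp r^Q$ for $r\ge1$ and an integer $Q$. By Gromov's theorem we may fix a torsion-free nilpotent normal subgroup $N$ of finite index. We take $N$ abelian if $\Gamma$ is virtually abelian, and $N=\Gamma$ if $\Gamma=\mathbb Z^d$.

Let $\Gamma$ act ergodically on the right on a probability space $(X,\mu)$, preserving $\mu$. A *random semimetric* is a measurable family of functions $\rho_x:\Gamma\times\Gamma\to[0,\infty)$ that vanish on the diagonal, obey the triangle inequality, and satisfy
$$\rho_{xg}(a,b)=\rho_x(ga,gb).$$
We do not require symmetry. In *classical first passage percolation*, $\rho$ is the path distance defined by stationary ergodic nonnegative weights on the edges $\{g,gs\}$. Put
$$M\rho(x)=\sup_{g\ne e}\frac{\max\{\rho_x(e,g),\rho_x(g,e)\}}{|g|}.$$
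We consider three conditions, each understood for almost every $x$:

- **(U)** $M\rho(x)<\infty$.
- **(L)** $\liminf_{|g|\to\infty}\rho_x(e,g)/|g|>0$.
- **(I)** $\inf_m\max\{\rho_x(e,m),\rho_x(m,g)\}\le\frac12\rho_x(e,g)+o(|g|)$.

A *shape* is a scaling limit of $\rho_x$ on the asymptotic cone of $\Gamma$; see Definition 2.1.

**Theorem 1.1 (Asymptotic shape theorem).** *Let $\rho$ be a random semimetric on $\Gamma$.*

*(a) If $\Gamma$ is virtually abelian, then $\rho_x$ has a shape for almost every $x$ if and only if (U) holds. In particular, for symmetric $\rho$ on $\mathbb Z^d$, (U) is equivalent to the existence of a seminorm $\varphi$ with*
$$\rho_x(0,n)=\varphi(n)+o(|n|)\quad\text{almost surely.}$$

*(b) For general $\Gamma$, $\rho_x$ has a Carnot–Carathéodory shape for almost every $x$ if and only if (U), (L) and (I) hold. In classical first passage percolation, (I) follows from (U) and (L).*

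*In both cases the shape depends only on the $N$-ergodic component of $x$.*

Part (a) fails on every $\Gamma$ that is not virtually abelian, and without either (L) or (I) there may be no shape at all (Section 2.6). For integrable $\rho$ on $\mathbb Z^d$, part (a) is implicit in Boivin's method as presented in [1, Section 2.3]. To remove integrability, we show that under (U) the semimetric is asymptotic to a stationary Lipschitz one.

The next theorem identifies the moment conditions that give (U). Fix exponents $p_s=p_{s^{-1}}\in(1,\infty)$. For $\kappa\ge1$, give the letter $s$ the cost $\kappa^{1/p_s}$. Let $B^\kappa_n$ be the set of elements represented by words of cost at most $n$.

**Theorem 1.2 (Maximal inequality).** *The following are equivalent.*

*(i) There is $c>0$ such that $\#B_n^\kappa\ge c\,n^Q/\kappa$ for all $n,\kappa\ge1$.*

*(ii) There is $C$ such that every random semimetric satisfies*
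$$\int_X M\rho\,d\mu\le C\sum_{s\in S}\|\rho(e,s)\|_{p_s,1}.$$

*(iii) Condition (U) holds in every classical first passage percolation whose $s$-edges have weights in $L^{p_s,1}$ for all $s$.*

*If $Q\ge2$, then (i) holds for $p_s\equiv Q$. For the standard generators of $\mathbb Z^d$, it holds if and only if $\sum_i1/p_i\le1$.*

For $d\ge2$, Björklund's theorem is the point $p_1=\dots=p_d=d$ of this range. On $\mathbb Z^2$, for instance, we may now take $\rho(0,e_1)\in L^{3/2,1}$ and $\rho(0,e_2)\in L^{3,1}$.

For edge weights, the criteria become explicit.

**Theorem 1.3 (First passage percolation).** *Let $Q\ge2$, and let $\nu$ be a probability measure on $[0,\infty)$.*

*(a) Every classical first passage percolation on $\Gamma$ whose edge weights all have law $\nu$ has a Carnot–Carathéodory shape if and only if*
$$\int_0^\infty\nu(t,\infty)^{1/Q}\,dt<\infty\quad\text{and}\quad0\notin\operatorname{supp}\nu.$$

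*(b) Let $\mathcal G$ be a connected vertex-transitive simple graph of degree $k$, with polynomial growth of degree $Q$. Independent weights $\tau_i$ of law $\nu$ on $\mathcal G$ have a deterministic Carnot–Carathéodory shape if and only if*
$$\mathbb E\min(\tau_1,\dots,\tau_k)^Q<\infty\quad\text{and}\quad\nu(\{0\})<p_c(\mathcal G),$$
*where $p_c$ is the threshold for bond percolation.*

On groups of polynomial growth, Benjamini and Tessera [3] treated independent weights with an exponential moment. Cantrell and Furman [9] treated inner semimetrics that are uniformly bi-Lipschitz to the word metric, and suggested that this bound might be relaxed. Auffinger and Gorski [2] identified the shapes that occur.

The closest result is in the revised version of Coletti and de Lima [10]. For nonabelian $N$, they obtain a Carnot–Carathéodory shape from (L), a chain condition, and a tail bound
$$\mu(\rho(e,g)\ge t)\le\psi(t)\quad\text{for all } g \text{ and } t>\beta|g|,\qquad\int_1^\infty t^{Q-1}\psi(t)\,dt<\infty,\tag{1.1}$$
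with $\psi$ nonincreasing. By Borel–Cantelli, (1.1) implies (U), and their chain condition then implies (I) by Lemma 2.2. On the other hand, (1.1) can fail for stationary weights with exponential tails (Section 3.1), which our theorems cover. The use of time constants along powers, good base points and horizontal curves in Section 2.4 follows [9, 10].

## 2. Generalized first passage percolation

### 2.1. Lorentz spaces and ergodic averages

The space $L^{p,1}$ is defined by the norm
$$\|f\|_{p,1}=\int_0^\infty\mu(|f|>t)^{1/p}\,dt.$$
It contains $L^q$ for every $q>p$.

Write $\mathsf A_rf(x)=(\#B_r)^{-1}\sum_{g\in B_r}f(xg)$. We use the ergodic theorems for balls in groups of polynomial growth; see [16]. For $f\in L^1$ they state that $\mathsf A_rf\to\int f\,d\mu$ almost everywhere, and that
$$\mu\Big(\sup_r\mathsf A_r|f|>\alpha\Big)\le C\|f\|_1/\alpha.\tag{2.1}$$
The positive constants $c$ and $C$ may change from line to line.

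### 2.2. Asymptotic cones

Let $\mathfrak n$ be the Lie algebra of the Malcev completion of $N$. Let $G$ be the simply connected group of the associated graded Lie algebra, with dilations $\delta_t$ and first layer $V=\mathfrak n/[\mathfrak n,\mathfrak n]$. The natural map $\pi:N\to V$ has a lattice as its image.

A linear splitting of the lower central series identifies $\mathfrak n$ with its graded algebra, and so gives a map $\iota:N\to G$. Extend it to $\Gamma$ by $\iota(ar)=\iota(a)$, where $a\in N$ and $r$ runs over fixed coset representatives, including $e$.

For a positively homogeneous subadditive function $\varphi:V\to[0,\infty)$, put
$$\Phi_\varphi(g)=\inf\Big\{\sum_i\varphi(v_i):g=\exp v_1\cdots\exp v_m,\ v_i\in V\Big\}.\tag{2.2}$$
We call $\Phi_\varphi$ a *Carnot–Carathéodory norm* if $\varphi>0$ on $V\setminus\{0\}$. A Euclidean norm on $V$ gives in this way a proper left-invariant metric $d$ on $G$, which induces the topology.

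Given $t_j\to\infty$, we say that $g_j\in\Gamma$ *tends to $g\in G$ at scale $t_j$*, and write $g_j\rightsquigarrow g$, if $\delta_{1/t_j}\iota(g_j)\to g$. We need the following standard facts. For the first four see [17], [8] and [9, Section 2.1]. The last is Pansu's differentiation theorem for curves [18].

- **(P1)** If $|g_j|=O(t_j)$, then a subsequence converges at scale $t_j$. Every point of $G$ is the limit of a sequence in $N$.
- **(P2)** If $a_j\in N$, $a_j\rightsquigarrow a$ and $g_j\rightsquigarrow g$, then $a_jg_j\rightsquigarrow ag$.
- **(P3)** If $g_j\rightsquigarrow g$ and $h_j\rightsquigarrow h$, then the lower and upper limits of $|g_j^{-1}h_j|/t_j$ lie between $c\,d(g,h)$ and $C\,d(g,h)$.
- **(P4)** For $\gamma\in N$ and $r>0$, we have $\gamma^{\lfloor rt_j\rfloor}\rightsquigarrow\exp(r\pi(\gamma))$.
- **(P5)** If $\xi:[0,1]\to(G,d)$ is Lipschitz, then for almost every $t$ there is $v\in V$ with $d(\xi(t+\varepsilon),\xi(t)\exp\varepsilon v)=o(\varepsilon)$.

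**Definition 2.1 (Shape).** Let $\Phi:G\to[0,\infty)$ be continuous, with $\Phi\circ\delta_t=t\Phi$. We say that $\rho_x$ *has shape $\Phi$* if, at every scale $t_j\to\infty$,
$$\rho_x(g_j,h_j)/t_j\to\Phi(g^{-1}h)\quad\text{whenever }g_j\rightsquigarrow g\text{ and }h_j\rightsquigarrow h.$$
The shape is *Carnot–Carathéodory* if $\Phi$ is a Carnot–Carathéodory norm.

Taking $t_j=|g_j|$ and using (P1), we see that a shape forces $M\rho(x)<\infty$ and
$$\rho_x(e,g)=\Phi(\iota g)+o(|g|).\tag{2.3}$$

### 2.3. Lipschitz approximation of random semimetrics

The space $X$ is a finite union of $N$-ergodic components. In this subsection and the next we work on one component and use only equivariance under $N$.

For $A\subset X$, put $A_x=\{a\in N:xa\in A\}$. The following lemma is a form of Boivin's argument with good points; compare [10].

**Lemma 2.1.** *If $\mu(A)>0$, then almost surely $\max_{g\in B_n}\operatorname{dist}(g,A_x)=o(n)$. Consequently, at every scale, every point of $G$ is the limit of a sequence in $A_x$.*

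*Proof.* The inclusion of $N$ in $\Gamma$ is a quasi-isometry, so we may assume $\Gamma=N$. Let $E_k$ be the set of $x$ with $A_x\cap B_k=\emptyset$. By ergodicity, $\mu(E_k)\to0$.

Fix $0<\varepsilon<1$. If $g\in B_n$ and $\operatorname{dist}(g,A_x)>\varepsilon n+k$, then $xh\in E_k$ for all $h\in gB_{\varepsilon n}$. Hence $\mathsf A_{2n}1_{E_k}(x)\ge c\varepsilon^Q$. Once $\mu(E_k)<c\varepsilon^Q$, the ergodic theorem excludes this for large $n$.

The last assertion follows from (P1) and (P3). ∎

**Proposition 2.1 (Lipschitz approximation).** *Assume (U). There are $\lambda<\infty$ and an $N$-equivariant random semimetric $\tilde\rho$ on $\Gamma$ such that $\tilde\rho_x(g,h)\le\lambda|g^{-1}h|$ and, almost surely,*
$$\max_{g,h\in B_n}|\rho_x(g,h)-\tilde\rho_x(g,h)|=o(n).$$

*Proof.* Choose $\lambda$ so that $A=\{M\rho\le\lambda\}$ has positive measure. Then
$$\max\{\rho_x(a,g),\rho_x(g,a)\}\le\lambda|a^{-1}g|\qquad(a\in A_x,\ g\in\Gamma).\tag{2.4}$$
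We apply McShane's extension formula [15] to the distance functions on $A_x$. For $y\in A_x$, put
$$u_y(g)=\inf_{a\in A_x}\big(\rho_x(y,a)+\lambda|a^{-1}g|\big),$$
and define
$$\tilde\rho_x(g,h)=\sup_{y\in A_x}\big(u_y(h)-u_y(g)\big)^+.$$
This is measurable and $N$-equivariant, and it obeys the triangle inequality. The Lipschitz bound holds because each $u_y$ is $\lambda$-Lipschitz.

By (2.4), $u_y(a)=\rho_x(y,a)$ for $a\in A_x$. Hence $\tilde\rho_x(a,b)=\rho_x(a,b)$ for $a,b\in A_x$, the supremum being attained at $y=a$. Both semimetrics satisfy (2.4). Moving $g$ and $h$ to nearest points of $A_x$ therefore gives
$$|\rho_x(g,h)-\tilde\rho_x(g,h)|\le2\lambda\big(\operatorname{dist}(g,A_x)+\operatorname{dist}(h,A_x)\big).$$
Lemma 2.1 finishes the proof. ∎

### 2.4. Asymptotic shape theorems

We first record what (U) alone gives.

**Proposition 2.2.** *Assume (U). There is a positively homogeneous subadditive $\varphi:V\to[0,\infty)$ such that the following holds for almost every $x$. Every sequence $t_j\to\infty$ has a subsequence for which there is a $d$-Lipschitz function $D:G\times G\to[0,\infty)$ with*
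$$\rho_x(g_j,h_j)/t_j\to D(g,h)\quad\text{whenever }g_j\rightsquigarrow g,\ h_j\rightsquigarrow h.$$
*Every such $D$ obeys the triangle inequality and satisfies*
$$D(g,g\exp v)=\varphi(v)\quad(v\in V),\qquad D(g,h)\le\Phi_\varphi(g^{-1}h).\tag{2.5}$$

*Proof.* By Proposition 2.1 we may replace $\rho$ by $\tilde\rho$, which is $\lambda$-Lipschitz in each variable. Choose approximating sequences for a countable dense subset of $G$. A diagonal argument gives convergence for all pairs of these sequences. The Lipschitz bound and (P3) extend the convergence to all convergent sequences, and show that $D$ is Lipschitz. The triangle inequality passes to the limit.

Fix $\gamma\in N$. By Kingman's theorem, $\tau_\gamma(x)=\lim_k\tilde\rho_x(e,\gamma^k)/k$ exists almost everywhere. For $a\in N$, the sequences $a\gamma^k$ and $\gamma^k$ have the same limit at scale $k$. Hence
$$|\tilde\rho_{xa}(e,\gamma^k)-\tilde\rho_x(e,\gamma^k)|\le\lambda\big(|a|+|\gamma^{-k}a\gamma^k|\big)=o(k).$$
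So $\tau_\gamma$ is $N$-invariant, and therefore constant.

By Egorov's theorem, the convergence to $\tau_\gamma$ is uniform on a set $A$ of positive measure. Given $g\in G$, Lemma 2.1 provides $a_j\in A_x$ with $a_j\rightsquigarrow g$. By (P2) and (P4),
$$D\big(g,g\exp r\pi(\gamma)\big)=\lim_j\tilde\rho_{xa_j}\big(e,\gamma^{\lfloor rt_j\rfloor}\big)/t_j=r\tau_\gamma\qquad(r>0).$$
We have discarded only countably many null sets, and none of them depends on $(t_j)$.

The vectors $r\pi(\gamma)$ are dense in $V$. By continuity, $D(g,g\exp v)$ is a positively homogeneous function $\varphi(v)$ that does not depend on $g$, $D$ or $x$. The triangle inequality gives the second part of (2.5). It also gives $\varphi(v+w)\le\varphi(v)+\varphi(w)$, since $(\exp\frac vk\exp\frac wk)^k\to\exp(v+w)$. ∎

**Lemma 2.2.** *Assume (U) and (L). Suppose that almost surely, for every $0<\varepsilon<1$ and all large $|g|$, there is a chain $e=g_0,\dots,g_m=g$ with*
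$$\max_i|g_{i-1}^{-1}g_i|\le\varepsilon|g|,\qquad\sum_i\rho_x(g_{i-1},g_i)\le\rho_x(e,g)+\varepsilon|g|.$$
*Then (I) holds. This applies in particular to classical first passage percolation.*

*Proof.* We have $\rho_x(e,g_i)\le(M\rho(x)+1)|g|$. By (L), the chain lies in a ball of radius $O(|g|)$. By Proposition 2.1, each step costs at most $\lambda\varepsilon|g|+o(|g|)$. Stop at the first $g_i$ where the partial sum reaches half the total. This point satisfies (I) with error at most $(\lambda+1)\varepsilon|g|+o(|g|)$. ∎

*Proof of Theorem 1.1.* (a) We have seen that (U) is necessary. For symmetric $\rho$, this already follows from (2.3). Conversely, assume (U). Since $N$ is abelian, $G=V$, and (2.5) says that every subsequential limit equals $\varphi(h-g)$. So $\rho_x$ has shape $\varphi$, which is a seminorm if $\rho$ is symmetric.

(b) Assume (U), (L) and (I). Let $D$ be a subsequential limit, and write $\Phi=\Phi_\varphi$. By Egorov's theorem there is a set $A$ of positive measure on which (I) holds uniformly and on which $\rho_x(e,g)\ge c|g|-C$ for all $g$.

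Given $g\ne h$ in $G$, choose $a_j\in A_x$ and $h_j\in\Gamma$ with $a_j\rightsquigarrow g$ and $h_j\rightsquigarrow h$. The lower bound at $a_j$ gives
$$D(g,h)\ge c\,d(g,h).\tag{2.6}$$
In particular, $\varphi>0$ on $V\setminus\{0\}$.

Condition (I) at $a_j$ gives points $m_j$ such that $\rho_x(a_j,m_j)$ and $\rho_x(m_j,h_j)$ are at most $\frac12\rho_x(a_j,h_j)+o(t_j)$. The lower bound at $a_j$ shows that $|m_j|=O(t_j)$. A subsequence therefore tends to a point $m$ with
$$\max\{D(g,m),D(m,h)\}\le\tfrac12D(g,h).$$

Repeated bisection defines points $\xi(t)$ at dyadic times $t\in[0,1]$, with $\xi(0)=g$, $\xi(1)=h$ and
$$D(\xi(t),\xi(t'))\le(t'-t)D(g,h)\qquad(t<t').$$
By (2.6), $\xi$ extends to a $d$-Lipschitz curve satisfying the same inequality. At a time $t$ as in (P5), we get from (2.5)
$$\varepsilon\varphi(v)=D(\xi(t),\xi(t)\exp\varepsilon v)\le\varepsilon D(g,h)+o(\varepsilon)\qquad(\varepsilon\downarrow0).$$
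The function $\Phi$ is subadditive and at most $C\,d(e,\cdot)$. Hence $F(t)=\Phi(g^{-1}\xi(t))$ is Lipschitz, and
$$F(t+\varepsilon)\le F(t)+\varepsilon\varphi(v)+o(\varepsilon).$$
Thus $F'\le D(g,h)$ almost everywhere, and $\Phi(g^{-1}h)=F(1)\le D(g,h)$. Together with (2.5), this identifies every subsequential limit, so $\rho_x$ has shape $\Phi$.

Conversely, suppose that $\rho_x$ has a Carnot–Carathéodory shape $\Phi$. Then (U) holds. Any sequence with $|g_j|\to\infty$ has a subsequence tending to some $g\ne e$ at scale $|g_j|$. Since $\Phi(g)>0$, we obtain (L). Splitting a nearly optimal product in (2.2) gives, for each $\varepsilon>0$, a point $m$ with
$$\max\{\Phi(m),\Phi(m^{-1}g)\}\le\tfrac12\Phi(g)+\varepsilon.$$
Taking $m_j\rightsquigarrow m$ proves (I).

The assertion about classical first passage percolation is Lemma 2.2. ∎

### 2.5. Maximal inequalities

Like Boivin and Derriennic [7], we average over a family of paths. Our paths are products of independent random words, so the only geometric input is a lower bound on volume. On $\mathbb Z^d$, the resulting exponents are those of the anisotropic Sobolev embedding into bounded functions.

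Several counterexamples below use the following construction. Given probabilities $q_j$, $j\ge1$, declare each element of $\Gamma$ a *$j$-centre* with probability $q_j$, independently over elements and over $j$. Weights defined equivariantly from the centres, and possibly from independent edge labels, form a factor of a Bernoulli action and are therefore ergodic. Since $(1-q_j)^{\#B_r}\le\exp(-cq_jr^Q)$, Borel–Cantelli gives:

> $(*)$ If $q_j=(j^2/n_j)^Q$, then almost surely $B_{n_j/j}$ contains a $j$-centre for all large $j$.

*Proof of Theorem 1.2.* **(i) implies (ii).** Put $f_s=\max\{\rho(e,s),\rho(s,e)\}$. By stationarity,
$$\|f_s\|_{p_s,1}\le\|\rho(e,s)\|_{p_s,1}+\|\rho(e,s^{-1})\|_{p_s,1}.$$
Charge $f_s(xh)$ for a step from $h$ to $hs$. The charge of a path bounds $\rho_x$ between its endpoints in both directions. Put
$$\theta_s(x,t)=\sup_r\mathsf A_r1_{\{f_s>t\}}(x),\qquad\Theta(x)=\sum_s\int_0^\infty\theta_s(x,t)^{1/p_s}\,dt.$$
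We claim that $M\rho\le C\Theta$.

Fix $g$ with $|g|=n\ge1$, and set $P_k=B_n^{2^k}$. Then $P_0=B_n$, $\#P_k\ge c2^{-k}n^Q$, and $P_K=\{e\}$ for some $K$. For each element of $P_k$, fix a word of cost at most $n$ with $\kappa=2^k$. This word contains the letter $s$ at most $n2^{-k/p_s}$ times.

Let $H_0,\dots,H_K$ be independent, with $H_k$ uniform in $P_k$. Starting at $g$, follow the words of $H_{K-1},\dots,H_0$ in this order. The path has length at most $\sum_{k,s}n2^{-k/p_s}\le Cn$, so it stays in $B_{Cn}$.

Consider the stage that follows the word of $H_k$, and condition on all $H_i$ with $i\ne k+1$. The word is now fixed, and each of its steps starts at a point $aH_{k+1}b$ with $a,b$ fixed. This point is uniform on a subset of $B_{Cn}$ with at least $c2^{-k-1}n^Q$ elements. The expected charge of an $s$-step is therefore at most
$$\int_0^\infty\min\{1,C2^k\theta_s(x,t)\}\,dt.$$
For $p>1$ and $0\le\theta\le1$, splitting the sum at $2^k=1/\theta$ gives
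$$\sum_{k\ge0}2^{-k/p}\min\{1,C2^k\theta\}\le C_p\,\theta^{1/p}.$$
So the whole path has expected charge at most $Cn\Theta(x)$.

Call its endpoint $U'$. Run an independent path of the same kind from $e$, with endpoint $U$. Because of the last factor $H_0$, each endpoint takes any given value with probability at most $1/\#B_n$.

Join $U$ to $U'$ along a fixed geodesic word for $U^{-1}U'$. The pair $(U,U^{-1}U')$ lies in $B_{Cn}\times B_{Cn}$ and takes each value with probability at most $(\#B_n)^{-2}$. Summing first over $U$, we bound the expected charge of this middle path by
$$\frac{\#B_{Cn}}{(\#B_n)^2}\,Cn\sum_s\sum_{h\in B_{Cn}}f_s(xh)\le Cn\sum_s\int_0^\infty\theta_s(x,t)\,dt\le Cn\Theta(x).$$
The three paths connect $e$ and $g$, which proves the claim.

Finally, (2.1) gives, with $p=p_s>1$,
$$\int_X\theta_s(x,t)^{1/p}\,d\mu\le\int_0^\infty\min\{1,C\mu(f_s>t)u^{-p}\}\,du\le C\mu(f_s>t)^{1/p}.$$
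Integrating in $t$ proves (ii).

**(ii) implies (iii).** This holds because $\rho(e,s)$ is at most the weight of $\{e,s\}$.

**(iii) implies (i).** Suppose that (i) fails. Choose $n_j,\kappa_j\ge1$ so that $F_j=B_{n_j}^{\kappa_j}$ and $q_j=(j^2/n_j)^Q$ satisfy
$$q_j\,\#F_j\le2^{-j}/\kappa_j.$$
In particular $q_j\le1$. Give an $s$-edge the weight
$$1+\sum_j\kappa_j^{1/p_s}\,1\{\text{an endpoint lies in }yF_j\text{ for some }j\text{-centre }y\}.$$
The $j$th term has $L^{p_s,1}$-norm at most $2^{(1-j)/p_s}$, so the weight is in $L^{p_s,1}$.

By $(*)$ and Borel–Cantelli, for all large $j$ there is a $j$-centre $y$ with $|y|\le n_j/j$ and $e\notin yF_j$. By the definition of $F_j$, a path from $y$ to $e$ has collected weight more than $n_j$ when it first leaves $yF_j$. Thus $\rho(e,y)\ge j|y|$, and (U) fails.

**The special cases.** If $p_s\equiv Q$, then $B_n^\kappa=B_{n\kappa^{-1/Q}}$, and (i) holds. On $\mathbb Z^d$,
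$$\#B^\kappa_n\asymp\prod_i\big(1+n\kappa^{-1/p_i}\big).$$
The product is at least $n^d\kappa^{-\sum1/p_i}$, and is comparable to this when $n\ge\kappa$. So (i) holds exactly when $\sum1/p_i\le1$. ∎

**Remark.** If $Q=1$, summing along a geodesic gives $M\rho\le C\sum_s\sup_r\mathsf A_rf_s$, so $L^1=L^{1,1}$ suffices. Thus for every $Q$, condition (U) holds whenever $\rho(e,s)\in L^{Q,1}$ for all $s\in S$.

### 2.6. Semimetrics without a shape

**Proposition 2.3.** *If $\Gamma$ is not virtually abelian, then some left-invariant metric on $\Gamma$ is bi-Lipschitz to the word metric and has no shape.*

*Proof.* Let $1/\beta\ge2$ be the nilpotency class of $N$. Take $z\ne e$ in the last nontrivial term of its lower central series. The $\Gamma$-conjugates $z_1,\dots,z_l$ of $z$ are finite in number and central in $N$. At scale $n^\beta$, each sequence $z_i^n$ converges to a point other than $e$, so $|z_i^n|\asymp n^\beta$. If a metric $\rho$ has a shape, then $\rho(e,z^n)/n^\beta$ must converge.

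The elements $y=z_1^{j_1}\cdots z_l^{j_l}$ with $0\le j_i<m$ have length at most $R_m=C_1m^\beta$. Let $u_m(h)$ be the average of $\min\{|yh|,3R_m\}$ over these exponents, and put
$$\ell_m(g)=\sup_h|u_m(hg)-u_m(h)|.$$
This function is symmetric, subadditive and at most $|g|$.

For each $h$ we have $hz=z_ih$ for some $i$. Shifting the exponent $j_i$ shows that $\ell_m(z)\le3R_m/m$. Hence
$$\ell_m(z^n)\le3R_m\min\{1,n/m\}.\tag{2.7}$$
Choose an integer $K$ with $|z^{Km}|\ge4R_m$ for all $m$. Then $u_m(z^{Km})=3R_m$ and $u_m(e)\le R_m$, so $\ell_m(z^{Km})\ge2R_m$.

Let $m_j=4^{j^2}$ and $\ell=\sup_j\ell_{m_j}$. The ratio $\ell(z^n)/n^\beta$ is bounded away from zero along $n=Km_j$. By (2.7), it tends to zero along $n=2^jm_j$. So the metrics $|g^{-1}h|+\ell(g^{-1}h)$ and $|g^{-1}h|+2\ell(g^{-1}h)$ cannot both have a shape. ∎

**Proposition 2.4.** *On the discrete Heisenberg group, some classical first passage percolation with weights in $(0,1]$ almost surely has no shape.*

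*Proof.* Use the generators $a$, $b$, $z=[a,b]$ and their inverses. Let $\varepsilon_j=2^{-8^j}$ for $j\ge1$. Take independent variables $\zeta_v$, $v\in\mathbb Z^2$, equal to $\varepsilon_j$ with probability $\varepsilon_j^{1/2}$ and to $1$ otherwise. Give weight $\zeta_v$ to all $z$-edges above the point $v$ of the abelianization, and weight $1$ to the other edges.

By Borel–Cantelli, two things hold for all large $j$. Some $v$ with $|v|\le\varepsilon_j^{-1/2}$ has $\zeta_v=\varepsilon_j$, and every $v$ with $|v|\le\varepsilon_j^{-1}$ has $\zeta_v\ge\varepsilon_j$.

For $n=\varepsilon_j^{-3/2}$, walk to the cheap column, climb $n$ steps and walk back. This gives $\rho(e,z^n)\le3n^{1/3}$.

For $n=\varepsilon_j^{-2}$, consider a path from $e$ to $z^n$ with at most $\sqrt n/2$ letters $a^{\pm1},b^{\pm1}$. These letters multiply to $z^i$ with $|i|\le n/4$. The path therefore uses at least $3n/4$ central edges, each of weight at least $n^{-1/2}$. Every other path has weight more than $\sqrt n/2$. Hence $\rho(e,z^n)\ge\sqrt n/2$, and $\rho(e,z^n)/\sqrt n$ does not converge. ∎

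**Remark.** The first example satisfies (U) and (L). The second satisfies (U) and (I), since its weights are bounded.

## 3. Applications

### 3.1. Stationary weights with a prescribed law

*Proof of Theorem 1.3(a).* The integral condition gives (U) by Theorem 1.2, and $0\notin\operatorname{supp}\nu$ gives (L). Theorem 1.1(b) then provides the shape.

For necessity we use a standard coupling. Suppose that a stationary edge weight $w$ has distribution function $F$. With an independent uniform label $U$ on the edge, the variable $F(w-)+U(F(w)-F(w-))$ is uniform. Applying the quantile function of $\nu$ gives a stationary weight $\tau$ of law $\nu$. If $w$ is stochastically smaller than $\nu$, then $\tau\ge w$. If it is stochastically larger, then $\tau\le w$.

*Suppose that the integral diverges.* Put $f^*(u)=\inf\{t\ge0:\nu(t,\infty)\le u\}$. Then $f^*(u)>t$ exactly when $u<\nu(t,\infty)$. Hence $\int_0^\infty f^*(u^Q)\,du=\infty$, and $f^*$ vanishes on $[1,\infty)$.

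Let $0<\eta_j\le1$ be chosen below. Each $j$-centre proposes the weight $f^*((\eta_j(r+1))^Q)$ to every edge whose nearer endpoint is at distance $r$ from it. Let $w$ be the supremum of all proposals. For a given edge, at most $C_0\eta_j^{-Q}\nu(t,\infty)$ positions of a $j$-centre give a proposal above $t$, where $C_0\ge1$ is a constant. With $q_j=2^{-j}\eta_j^Q/C_0$, we get $\mathbb P(w>t)\le\nu(t,\infty)$. We may thus take $\tau\ge w$ of law $\nu$.

Choose $R_j$, independent of $\eta_j$, so large that with probability at least $1-2^{-j}$ some $j$-centre $y$ has $1/\eta_j<|y|\le R_j/\eta_j$. A path from $y$ to $e$ contains an edge at each distance $r<|y|$ from $y$. Therefore
$$\frac{\rho(e,y)}{|y|}\ge\frac{\eta_j}{R_j}\sum_{r\ge1}f^*\big((\eta_jr)^Q\big)\ge\frac1{R_j}\int_{\eta_j}^\infty f^*(u^Q)\,du.$$
Take $\eta_j$ so small that the right side exceeds $j$. Then (U) fails.

*Suppose that the integral converges and $0\in\operatorname{supp}\nu$.* Since $Q\ge2$, we can choose integers $n_j$ so that $q_j=(j^2/n_j)^Q$ satisfies
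$$2n_jq_j\le2^{-j}\nu[0,1/j].$$
Fix a geodesic segment $\sigma_j$ from $e$ to an element $g_j$ of length $n_j$. Each $j$-centre $y$ proposes the weight $1/j$ to the edges of $y\sigma_j$. Let $w$ be the least proposal, or $\infty$ if there is none. Then $\mathbb P(w\le t)\le\nu[0,t]$, so we may take $\tau\le w$ of law $\nu$.

Theorem 1.2 gives $M\rho<\infty$. For the centres provided by $(*)$,
$$\rho(e,yg_j)\le(M\rho+1)n_j/j,\qquad|yg_j|\ge n_j(1-1/j).$$
Thus (L) fails. ∎

**Remark.** Even exponential tails do not imply (1.1). Let $n_j=4^j$ and $q_j=2^{-j}n_j^{-Q}$. Give an edge the largest weight $j$ for which it lies within distance $2n_j$ of a $j$-centre, or weight $1$ if there is no such $j$. These weights have exponential tails. Yet $\mu(\rho(e,g)\ge jn_j)\ge c2^{-j}$ when $|g|=n_j$, whereas (1.1) forces $t^Q\psi(t)\to0$.

### 3.2. Independent weights on transitive graphs

Let $\mathcal G$ be as in Theorem 1.3(b). Fix a root $o$, write $|v|$ for the graph distance from $o$, and let $T$ be the passage time.

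Trofimov's theorem [19] gives an $\operatorname{Aut}(\mathcal G)$-invariant partition of the vertices into finite blocks, such that the induced group $\Gamma$ of block permutations is finitely generated and virtually nilpotent, with finite stabilizers. Let $W$ be the block of $o$. Let $S$ consist of those $s\ne e$ for which $sW$ is equal or adjacent to $W$. Choose $g(v)\in\Gamma$ with $v\in g(v)W$. Then $v\mapsto g(v)$ is a quasi-isometry. So $\Gamma$ has growth degree $Q\ge2$, and $\mathcal G$ has one end.

In Theorem 1.3(b), having the shape $\Phi$ means that almost surely
$$T(o,v)=\Phi(\iota g(v))+o(|v|).\tag{3.1}$$
The proof also gives the two-point convergence of Definition 2.1.

The following lemma is Mader's theorem on edge connectivity [14]. We include the usual argument, which works for one-ended graphs.

**Lemma 3.1.** *Any two distinct vertices of $\mathcal G$ are joined by $k$ edge-disjoint paths.*

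*Proof.* Among finite nonempty vertex sets minimizing the edge boundary $\#\partial F$, take one of least size. If an automorphic image $F'$ meets $F$, then
$$\#\partial(F\cap F')+\#\partial(F\cup F')\le2\,\#\partial F.$$
So $F\cap F'$ is also a minimizer, and $F'=F$. By transitivity, every vertex of $F$ has the same number $i\ge1$ of edges leaving $F$. Hence $\#\partial F=i\,\#F\ge i(k-i+1)\ge k$.

Since $\mathcal G$ has one end, a finite edge set separating two vertices leaves one of them in a finite component. It therefore has at least $k$ edges. Menger's theorem gives the paths. ∎

*Proof of Theorem 1.3(b).* For $a\ne b$ in $\Gamma$, put
$$\rho(a,b)=\max\{T(v,w):v\in aW,\ w\in bW\},$$
and set $\rho(a,a)=0$. This is a symmetric semimetric with a $\Gamma$-invariant law. The law is $N$-ergodic, because independent weights are ergodic under any group of automorphisms with infinite orbits.

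*Step 1: the moment condition implies (U).* Choose $R_0$ so that, for all distinct $v\in W$ and $w\in sW$ with $s\in S\cup\{e\}$, the $R_0$-neighbourhood of $W$ contains $k$ edge-disjoint paths from $v$ to $w$. Let $f(a)$ be the largest passage time from a vertex of $aW$ to a vertex of one of the blocks $asW$, computed inside the $R_0$-neighbourhood of $aW$.

The variables $f(a)$ are identically distributed and finitely dependent. They satisfy $\rho(a,as)\le f(a)$ and
$$|T(v,w)-\rho(a,b)|\le f(a)+f(b)\qquad(v\in aW,\ w\in bW).\tag{3.2}$$
Edge-disjointness gives $\mathbb P(f>t)\le C\nu(t/C,\infty)^k$. Hence $\mathbb Ef^Q<\infty$, and Borel–Cantelli gives
$$\max_{a\in B_n}f(a)=o(n)\quad\text{almost surely.}\tag{3.3}$$

For $|g|=n$, fix a geodesic $e=a_0,\dots,a_n=g$, and put $Z_i=\min\{f(a_i),n\}$ for $i<n$. Split the indices into a bounded number of residue classes, within each of which the $Z_i$ are independent. Let $\theta=(\log n)/n$. The power series of the exponential gives $e^{\theta z}\le1+\theta z+z^2/n$ for $0\le z\le n$. So the sum $\Sigma$ over one class satisfies
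$$\mathbb Ee^{\theta\Sigma}\le e^{\mathbb Ef^2}n^{\mathbb Ef},\qquad\mathbb P\big(\Sigma>(\mathbb Ef+Q+2)n\big)\le Cn^{-Q-2}.$$
Here we used $Q\ge2$. The last bound is summable over $g\in\Gamma$. By (3.3), the truncation has no effect for large $n$. This proves (U).

*Step 2: $\nu(\{0\})<p_c$ implies $\liminf T(o,v)/|v|>0$.* This is Kesten's argument [13]. Choose $\varepsilon>0$ with $\nu[0,\varepsilon]<p_c$, and call an edge open if its weight is at most $\varepsilon$. On a transitive graph, subcritical percolation connects a vertex to distance $R$ with probability at most $e^{-cR}$ [12].

Cut a self-avoiding path from $o$ to distance $mR$ each time it reaches distance $R$ from the previous cut. This gives at least $m$ segments. If the total weight is less than $\varepsilon m/2$, then at least half of the first $m$ segments are open. By the van den Berg–Kesten inequality [4], such a path exists with probability at most
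$$\big(2CR^Qe^{-cR/2}\big)^m.$$
For large fixed $R$ this is summable in $m$, which proves the claim.

*Step 3: the moment condition and $\liminf T(o,v)/|v|>0$ give the shape.* Conditions (U) and (L) hold. A path from $o$ to $v$ of weight at most $T(o,v)+1$ stays within distance $O(|v|)$ of $o$. By (3.3), the passage time between consecutive vertices of this path is $o(|v|)$. So the path contains a $T$-midpoint, up to an error $o(|v|)$. By (3.2), condition (I) holds.

Theorem 1.1(b) now gives a deterministic Carnot–Carathéodory shape for $\rho$. By (3.2) and (3.3), it is also the shape of $T$. This proves sufficiency.

*Step 4: the moment condition is necessary.* Let $Y_v$ be the least weight of an edge at $v$, so that $T(o,v)\ge Y_v$ for $v\ne o$. On a maximal set of pairwise nonadjacent vertices, the $Y_v$ are independent, and this set has at least $cr^Q$ points within distance $r\ge1$ of $o$. If $\mathbb EY_o^Q=\infty$, then the sum of $\mathbb P(Y_v>K|v|)$ over this set diverges for every $K$. The second Borel–Cantelli lemma then contradicts (3.1).

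*Step 5: $\nu(\{0\})<p_c$ is necessary.* Assume (3.1). By Step 4, the hypotheses of Step 3 hold, so we have two-point convergence to a Carnot–Carathéodory metric. Almost surely, for all large $R$, no path of weight zero joins $\{|v|\le R\}$ to $\{|v|=2R\}$. Let $\alpha_R(p)$ be the probability of such a crossing in bond percolation with parameter $p$. Then $\alpha_R(p_0)\to0$ for $p_0=\nu(\{0\})$, and in particular $p_0<1$.

We use the standard finite-size criterion. Take a maximal set of vertices at mutual distances greater than $R$. By the volume bounds, each of its points has at most $\Delta$ points of the set within distance $5R$, itself included, with $\Delta$ independent of $R$. Call a point active if the crossing centred there occurs.

An infinite open cluster produces an infinite self-avoiding sequence of active points, with steps at most $5R$. Any $m$ points of the set include $m/\Delta$ points whose crossing events are independent. So a sequence of $m$ active points from a given start exists with probability at most $\Delta^m\alpha_R(p)^{m/\Delta}$. Hence $\alpha_R(p)<\Delta^{-\Delta}$ implies $p\le p_c$.

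This strict inequality holds at $p_0$ for some $R$. Since $\alpha_R$ is a polynomial, it also holds at some $p>p_0$. Therefore $p_0<p_c$. ∎

**Remark.** When $\nu(\{0\})=p_c$, Theorem 1.3(b) rules out a Carnot–Carathéodory shape, but does not identify a degenerate limit. On the standard lattice $\mathbb Z^d$, Kesten [13] showed that the limit is zero. We have not proved this for general $\mathcal G$.

**Question.** Under the moment condition of Theorem 1.3(b), does $\nu(\{0\})=p_c$ imply $T(o,v)=o(|v|)$?
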